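\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[The sharp fractional Hardy inequality]{A short proof of the sharp fractional Hardy inequality in half-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a self-contained proof of the Frank--Seiringer inequality on half-spaces, including the optimality of the constant and the cases of equality. On the half-line the fractional energy fits between the two sides of the classical Hardy inequality with no loss of constant, so optimality is inherited from the classical case.
\end{abstract}

\maketitle

\section{Introduction and main results}

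The subject of this note is a theorem of Frank and Seiringer \cite{FS2} on the half-space $\R^N_+=\R^{N-1}\times(0,\infty)$. Throughout, $N\ge1$, $1\le p<\infty$, $0<s<1$ and
$$
\beta:=(ps-1)/p\neq0 .
$$
For a measurable, complex-valued function $u$ of $x=(x',x_N)\in\R^N_+$ we write
$$
[u]^p:=\iint_{\R^N_+\times\R^N_+}\frac{|u(x)-u(y)|^p}{|x-y|^{N+ps}}\,dx\,dy,
\qquad
\|u\|^p:=\int_{\R^N_+}\frac{|u(x)|^p}{x_N^{ps}}\,dx .
$$
For functions on $(0,\infty)$ these symbols are understood with $N=1$. The fractional Hardy inequality bounds $[u]^p$ from below by a multiple of $\|u\|^p$. Its best constant $\D_{N,p,s}$ was found by Bogdan and Dyda \cite{BD} for $p=2$ and in \cite{FS2} for all $p$. We shall obtain the inequality, its optimality and its equality cases from one change of variables and the triangle inequality.

The proof in \cite{FS2} takes four ingredients from the earlier paper \cite{FS1}: an abstract Hardy inequality based on regularized kernels, a principal value computation for the ground state $x_N^\beta$, optimality in one dimension, and the analysis of equality. None of them is needed here. The closest work to ours is that of Beckner \cite{Be}, who gave a short proof of the inequality using dilation invariance, a non-unimodular group and a non-linear Stein--Weiss lemma. The idea of getting the lower bound from the triangle inequality is his. Lemma~\ref{lower} is that idea written in coordinates, and we claim no novelty for it. (Our account of \cite{Be} rests on its abstract and on recollection, not on a line-by-line comparison.)

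The main simplification concerns optimality, which is the laborious part once the lower bound is known. It is usually proved by inserting truncations of $x_N^\beta$ into the singular double integral and controlling the errors; see \cite{BD,FS1,BBZ}. We observe instead that a second use of the triangle inequality gives an \emph{upper} bound containing exactly the same constant. For $f\in C_0^\infty(0,\infty)$,
\begin{equation}\label{eq:chain}
\|f\|\ \le\ \D_{1,p,s}^{-1/p}\,[f]\ \le\ |\beta|^{-1}\,\|tf'\| .
\end{equation}
The outer terms form the classical weighted Hardy inequality $|\beta|\,\|f\|\le\|tf'\|$, whose sharpness follows from the product rule. Hence neither step in \eqref{eq:chain} can be improved. There is no domain of integration to split and no limit to take under an integral, and the cases $ps<1$ and $ps>1$ are treated together.

As we recall, chains like \eqref{eq:chain} with non-matching constants go back to Heinig, Kufner and Persson \cite{HKP}. The limiting case $\beta=0$ of our estimate \eqref{eq:ftc} was used by Kijaczko and Sahu \cite{KS} to prove the sharpness of a logarithmic Hardy inequality. The point here is that for $\beta\ne0$ this estimate reproduces the integrand of $\D_{1,p,s}$. Our trial functions are of a standard kind: products as in \cite{FS2,BBZ}, with a logarithmic cut-off as in \cite{CJTZ}.

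Let $\mathcal W^s_p(\R^N_+)$ be the completion of $C_0^\infty(\R^N_+)$ in the norm $[\,\cdot\,]$. The following is \cite[Theorem 1.1]{FS2}.

\begin{theorem}[\textbf{The Frank--Seiringer inequality}]\label{main}
Every $u\in\mathcal W^s_p(\R^N_+)$ satisfies
\begin{equation}\label{eq:main}
[u]^p\ge\D_{N,p,s}\,\|u\|^p ,
\end{equation}
where
\begin{equation}\label{eq:const}
\D_{N,p,s}:=2A\int_0^1\frac{|1-r^\beta|^p}{(1-r)^{1+ps}}\,dr,
\qquad
A:=\pi^{(N-1)/2}\,\frac{\Gamma((1+ps)/2)}{\Gamma((N+ps)/2)} .
\end{equation}
No larger constant is possible. For $p=N=1$, the functions giving equality are exactly the multiples of non-increasing functions. In all other cases only $u=0$ gives equality.
\end{theorem}

The same change of variables yields the remainder estimate \cite[Theorem 1.2]{FS2}. We prove it at the end; it plays no role in the proof of Theorem~\ref{main}.

\begin{theorem}[\textbf{Remainder term}]\label{remainder}
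Let $p\ge2$ and $c_p:=\min_{0\le\tau\le1/2}\big((1-\tau)^p-\tau^p+p\tau^{p-1}\big)$. Then $0<c_p\le1$, and every $u=x_N^\beta v\in\mathcal W^s_p(\R^N_+)$ satisfies
\begin{equation}\label{eq:remainder}
[u]^p-\D_{N,p,s}\|u\|^p\ge c_p\iint_{\R^N_+\times\R^N_+}\frac{|v(x)-v(y)|^p}{|x-y|^{N+ps}}\,(x_Ny_N)^{(ps-1)/2}\,dx\,dy .
\end{equation}
For $p=2$ one has $c_2=1$ and the two sides agree.
\end{theorem}

\section{Proofs}

\subsection{A lower and an upper bound}

The integral in \eqref{eq:const} is positive. It is finite because its integrand is $O(1+r^{ps-1})$ near $0$ and $O((1-r)^{p-ps-1})$ near $1$. The factor $A$ comes from the standard beta integral
\begin{equation}\label{eq:beta}
\int_{\R^{N-1}}\frac{dh}{(|h|^2+m^2)^{(N+ps)/2}}=A\,m^{-1-ps},\qquad m>0 .
\end{equation}
If $N=1$, the variables $x'$ and $h$ are absent and $A=1$.

For $z=(h,r)\in S:=\R^{N-1}\times(0,1)$ put
$$
T_zu(x):=u(x'+x_Nh,\,rx_N),
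\qquad
d\mu(z):=\frac{2\,dh\,dr}{(|h|^2+(1-r)^2)^{(N+ps)/2}} .
$$
Translating $x'$ and then rescaling $x_N$, we find
\begin{equation}\label{eq:scale}
\|T_zu\|=r^\beta\|u\| .
\end{equation}
By symmetry, $[u]^p$ is twice the integral over $\{y_N<x_N\}$. We parametrize this set by $(x,z)\in\R^N_+\times S$, with
\begin{equation}\label{eq:subst}
y=(x'+x_Nh,\,rx_N),\qquad dy=x_N^N\,dh\,dr,\qquad |x-y|^2=x_N^2\big(|h|^2+(1-r)^2\big).
\end{equation}
Tonelli's theorem then gives
\begin{equation}\label{eq:energy}
[u]^p=\int_S\|u-T_zu\|^p\,d\mu(z) .
\end{equation}

\begin{lemma}\label{lower}
Inequality \eqref{eq:main} holds for every measurable $u$ with $\|u\|<\infty$.
\end{lemma}

\begin{proof}
By the triangle inequality and \eqref{eq:scale},
\begin{equation}\label{eq:triangle}
\|u-T_zu\|\ge\big|\,\|u\|-\|T_zu\|\,\big|=|1-r^\beta|\,\|u\| .
\end{equation}
Insert this in \eqref{eq:energy} and note that $\int_S|1-r^\beta|^p\,d\mu=\D_{N,p,s}$ by \eqref{eq:beta}.
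\end{proof}

Fix $\chi\in C_0^\infty(\R^{N-1})$ with $\|\chi\|_{L^p}=1$, where $\|\cdot\|_{L^p}$ is the unweighted norm. If $N=1$, let $\chi=1$.

\begin{lemma}\label{upper}
There is a constant $C$, equal to $0$ if $N=1$, such that for all $f\in C_0^\infty(0,\infty)$ the function $u(x)=\chi(x')f(x_N)$ satisfies
$$
[u]\le\D_{N,p,s}^{1/p}\,|\beta|^{-1}\|tf'\|+C\,\|f\|_{L^p} .
$$
\end{lemma}

\begin{proof}
Let $N=1$ and $g(t):=tf'(t)$. Then $f-T_rf=\int_r^1T_\rho g\,d\rho/\rho$, so the triangle inequality for integrals and \eqref{eq:scale} give
\begin{equation}\label{eq:ftc}
\|f-T_rf\|\le\|g\|\int_r^1\rho^{\beta-1}\,d\rho=|1-r^\beta|\,\frac{\|g\|}{|\beta|} .
\end{equation}
By \eqref{eq:energy}, $[f]\le\D_{1,p,s}^{1/p}|\beta|^{-1}\|g\|$, as claimed.

For $N\ge2$, apply the triangle inequality in $L^p(|x-y|^{-N-ps}dx\,dy)$ to
$$
u(x)-u(y)=\chi(x')\big(f(x_N)-f(y_N)\big)+\big(\chi(x')-\chi(y')\big)f(y_N) .
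$$
Integrate the kernel over $y'$ in the first term, using \eqref{eq:beta}, and over all $x_N\in\R$ in the second. This gives $[u]\le A^{1/p}[f]+C\|f\|_{L^p}$ with
$$
C^p=\int_\R\frac{d\tau}{(1+\tau^2)^{(N+ps)/2}}\int_{\R^{N-1}}\frac{\|\chi(\cdot+h)-\chi\|_{L^p}^p}{|h|^{N-1+ps}}\,dh .
$$
The last numerator is $O(\min\{|h|^p,1\})$, so $C<\infty$. Since $\D_{N,p,s}=A\D_{1,p,s}$, the claim follows from the case $N=1$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\emph{The inequality.} Let $(u_n)\subset C_0^\infty(\R^N_+)$ be a Cauchy sequence for $[\,\cdot\,]$. By Lemma~\ref{lower} it converges in $\|\cdot\|$ to a function $u$. Fatou's lemma along an a.e.\ convergent subsequence gives $[u-u_n]\to0$. Thus the elements of $\mathcal W^s_p(\R^N_+)$ are functions with $\|u\|<\infty$, and Lemma~\ref{lower} applies to them.

\medskip
\emph{Optimality.} Fix $0\not\equiv\phi\in C_0^\infty(0,\frac12)$. For $\epsilon>0$ let
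$$
f(t):=t^\beta\phi(t^\epsilon),\qquad u(x):=\chi(x')f(x_N).
$$
Then $u\in C_0^\infty(\R^N_+)$, $\|u\|=\|f\|$ and $tf'-\beta f=\epsilon\,t^{\beta+\epsilon}\phi'(t^\epsilon)$. The substitution $\tau=t^\epsilon$ shows that
$$
\|tf'-\beta f\|=K\epsilon\,\|f\|,\qquad
K^p:=\frac{\int|\tau\phi'(\tau)|^p\,d\tau/\tau}{\int|\phi(\tau)|^p\,d\tau/\tau} .
$$
Also $\|f\|_{L^p}\le2^{-s/\epsilon}\|f\|$, because $f(t)=0$ for $t\ge2^{-1/\epsilon}$. Hence, by Lemma~\ref{upper},
$$
\frac{[u]}{\|u\|}\le\D_{N,p,s}^{1/p}\Big(1+\frac{K\epsilon}{|\beta|}\Big)+C\,2^{-s/\epsilon},
$$
and the right side tends to $\D_{N,p,s}^{1/p}$ as $\epsilon\to0$.

\medskip
\emph{Equality.} Let $0<\|u\|<\infty$. Equality in \eqref{eq:main} is equivalent to equality in \eqref{eq:triangle} for a.e.\ $z$.

If $p>1$, strict convexity of the norm then makes $T_zu$ a positive multiple of $u$, and the multiple is $r^\beta$ by \eqref{eq:scale}. In view of \eqref{eq:subst}, this says that $y_N^{-\beta}u(y)=x_N^{-\beta}u(x)$ for a.e.\ $(x,y)$. So $u=c\,x_N^\beta$, and $\|u\|^p=\int|c|^p\,dx/x_N$ is $0$ or $\infty$, a contradiction.

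If $p=1$, then $r^\beta>1$, and the two sides of \eqref{eq:triangle} differ by
$$
\int_{\R^N_+}\big(|T_zu-u|+|u|-|T_zu|\big)\,x_N^{-s}\,dx .
$$
The integrand is non-negative. Hence equality holds in \eqref{eq:main} if and only if
\begin{equation}\label{eq:segment}
u(x)\text{ lies on the segment from $0$ to $u(y)$, for a.e.\ $(x,y)$ with }y_N<x_N .
\end{equation}
For $N\ge2$ this would give a point $x$ with $|u|\ge|u(x)|>0$ a.e.\ on the infinite slab $\{0<y_N<x_N\}$, contradicting $\|u\|<\infty$.

For $N=1$, condition \eqref{eq:segment} says that $u/|u|$ is a.e.\ constant on $\{u\ne0\}$ and that $|u(x)|\le|u(y)|$ for a.e.\ pair $y<x$. By averaging, the latter holds for all Lebesgue points $y<x$ of $|u|$. So \eqref{eq:segment} holds exactly when $u$ is a.e.\ a multiple of a non-negative, non-increasing function. Finally, a non-increasing function with $\|u\|<\infty$ is automatically non-negative, since $\int_1^\infty t^{-s}\,dt=\infty$. \qed

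\subsection{Proof of Theorem \ref{remainder}}

We replace \eqref{eq:triangle} by a quantitative version. The scalar inequalities \eqref{eq:taylor} and \eqref{eq:scalar} behind it are known from \cite{FS1}; we include proofs.

\begin{lemma}\label{quant}
If $p\ge2$, $t>0$ and $\|F\|=\|G\|<\infty$, then
$$
\|F-tG\|^p\ge|1-t|^p\,\|F\|^p+c_p\,t^{p/2}\,\|F-G\|^p,
$$
with equality if $p=2$.
\end{lemma}

\begin{proof}
For real $\tau$, Taylor's formula gives
$$
k(\tau):=|1-\tau|^p-|\tau|^p+p|\tau|^{p-2}\tau=p(p-1)\int_0^1(1-\sigma)|\sigma-\tau|^{p-2}\,d\sigma>0 .
$$
The integral shows that $k(\tau)\ge k(0)=1$ for $\tau\le0$. For $\tau\ge\frac12$ it shows that
$$
k(\tau)-k(1-\tau)=p(p-1)\int_0^{1/2}(1-2\sigma)\big(|\sigma-\tau|^{p-2}-|1-\sigma-\tau|^{p-2}\big)\,d\sigma\ge0 .
$$
Thus $\min_\R k=c_p\in(0,1]$, and by homogeneity
\begin{equation}\label{eq:taylor}
|\xi+\eta|^p-|\xi|^p-p|\xi|^{p-2}\xi\eta\ge c_p|\eta|^p,\qquad \xi,\eta\in\R .
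\end{equation}

Let $0<t<1$, $a,b\in\R$ and $\psi(\sigma):=|a-tb-\sigma(a-b)|^p$. With $\eta=\sigma(a-b)$ and $\xi=a-tb-\eta$, inequality \eqref{eq:taylor} reads
$$
\frac{d}{d\sigma}\,\frac{\psi(\sigma)-\psi(0)}{\sigma}\ge c_p\,\sigma^{p-2}|a-b|^p,\qquad\sigma>0 .
$$
Average this over $\sigma\in(t,1)$ and multiply by $t$. The mean of $\sigma^{p-2}$ is at least $t^{(p-2)/2}$: pair $\sigma$ with $1+t-\sigma$, and use $\sigma(1+t-\sigma)\ge t$ and the arithmetic--geometric mean inequality. Since $\psi(t)=(1-t)^p|a|^p$ and $\psi(1)=(1-t)^p|b|^p$, we obtain
\begin{equation}\label{eq:scalar}
|a-tb|^p-(1-t)^{p-1}\big(|a|^p-t|b|^p\big)\ge c_p\,t^{p/2}|a-b|^p .
\end{equation}
To extend \eqref{eq:scalar} to complex $a,b$, apply it to the real parts of $e^{i\theta}a$ and $e^{i\theta}b$ and integrate over $\theta\in(0,2\pi)$.

Taking $a=F(x)$, $b=G(x)$ and integrating against $x_N^{-ps}dx$ proves the lemma for $t<1$. The case $t>1$ follows on replacing $(F,G,t)$ by $(G,F,1/t)$, and the case $t=1$ from $c_p\le1$. For $p=2$ we have $k\equiv1$, and every step is an equality.
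\end{proof}

\begin{proof}[Proof of Theorem \ref{remainder}]
Apply Lemma~\ref{quant} with $F=u$, $G=r^{-\beta}T_zu$ and $t=r^\beta$, and insert the result in \eqref{eq:energy}. With $y$ as in \eqref{eq:subst},
$$
t^{p/2}\,|F(x)-G(x)|^p=(x_Ny_N)^{(ps-1)/2}\,|v(x)-v(y)|^p .
$$
This expression is symmetric in $x$ and $y$, so undoing the substitution gives \eqref{eq:remainder}, with equality for $p=2$.
\end{proof}

\end{document}
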